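\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\TS}{\rho_{\mathrm{TS}}}
\DeclareMathOperator{\OPT}{OPT}
\newcommand{\mypar}[1]{\medskip\noindent{\bfseries #1.}}

\title{A Short Proof of a Tight Stability Bound\\ for Stateless Kinetic Euclidean MSTs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An algorithm for moving points is \emph{stateless} if it sees only their current positions, and \emph{topologically stable} if its output moves continuously. Meulemans, Speckmann, Verbeek, and Wulms proved that an algorithm with both properties approximates the Euclidean minimum spanning tree of $n$ points no better than by a factor $\Omega(\sqrt n)$. We give a proof of less than a page, which also raises the bound to the optimal $\Omega(n)$. It uses a two-coloring of trees and one application of Brouwer's fixed-point theorem. If the algorithm must also accept the input in which all points coincide, then a few lines and the definition of continuity suffice. In that case the best ratio for edge flips, slides, and rotations is exactly $n-\frac32$.
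\end{abstract}

\section{Introduction}\label{sec:intro}

Networks and drawings that are computed from moving data should not jump when the data barely moves. Optimal solutions often do jump: a Euclidean minimum spanning tree (EMST) can trade an edge for a distant one after an arbitrarily small motion. Ruling out such jumps may cost solution quality, and it is natural to ask how much.

Meulemans, Speckmann, Verbeek, and Wulms~\cite{msvw} developed a framework for this question and showed that the answer depends on memory. Let the tree change continuously through edge flips. Then an algorithm that keeps a state can remain optimal, whereas every stateless algorithm loses a factor $\Omega(\sqrt n)$~\cite[Theorems~4 and~7]{msvw}. The lower bound extends to all connected flip graphs~\cite[Corollary~2]{msvw}. It is the most involved result of their paper, and it is the one that we reprove here.

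\mypar{Results and organization}
Section~\ref{sec:framework} recalls the model. In Section~\ref{sec:stateless} we prove a lower bound of $(n-1)/12$ for every flip graph and every dimension, which implies both statements above about stateless algorithms. The proof uses only collinear inputs of diameter between $1$ and $3$. A small variation handles planar inputs whose points never collide.

Section~\ref{sec:unrestricted} contains a second, independent proof, which is shorter still. It exploits that the input space in~\cite{msvw} is all of $\reals^{dn}$, so that the algorithm has to be continuous where all points coincide. Together with a matching algorithm, this determines the ratio exactly. Section~\ref{sec:conclusion} compares the two proofs and lists open problems.

\mypar{Related work}
The proof in~\cite[Section~4.3]{msvw} constructs two orderings of collinear points such that no tree is short for both, and from these a square of inputs. It then shows that the images of two opposite sides of the square meet, by a case analysis of reduced words in the fundamental group of the flip graph. We know of no other proof and of no stronger bound. Our argument needs neither the orderings nor the analysis of paths and words.

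We do borrow two ideas from~\cite{msvw}. Splitting the points into two separated halves that move one at a time comes from the proof just described. Stretching a tree by pulling apart its two color classes comes from their lower bound for Lipschitz stability~\cite[Section~5.2]{msvw}. Applying a fixed-point theorem to a continuous response map is a classical device, familiar from the work of Nash~\cite{nash}. Scaling arguments like the one in Section~\ref{sec:unrestricted} are folklore; see~\cite[Section~2.3.1]{lvyz} for a related remark on Lipschitz constants.

Topological stability has also been analyzed for $k$-centers~\cite{kcenter} and for shape descriptors~\cite{mvw}. The latter paper bounds stateless algorithms by a degree argument, and it excludes inputs in which all points coincide. Our proof in Section~\ref{sec:stateless} respects this restriction as well.

\section{Stability framework}\label{sec:framework}

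We use the model of~\cite[Section~4]{msvw}. An \emph{input} $I=(p_1,\dots,p_n)\in\reals^{dn}$ consists of $n\ge2$ labeled points in dimension $d\ge1$. For a spanning tree $T$ on the labels $\{1,\dots,n\}$, let $f(I,T)=\sum_{ij\in T}\|p_i-p_j\|$, and let $\OPT(I)=\min_T f(I,T)$. We identify $\reals$ and $\reals^2$ with the first coordinate axis and the first coordinate plane of $\reals^d$.

A \emph{flip graph} is any graph whose vertices are the spanning trees. For \emph{edge flips}, two trees are adjacent if one arises from the other by replacing a single edge. \emph{Edge rotations} are the flips that replace an edge $uv$ by an edge $uw$, and \emph{edge slides} are the rotations in which $vw$ is a tree edge. The \emph{solution space} $\Sol$ is the flip graph with each edge realized as a unit interval. We write a point on the edge from $T$ to $T'$ as $S=(1-\lambda)T+\lambda T'$, where $\lambda\in[0,1]$. Its cost is
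\[
 f(I,S)=(1-\lambda)f(I,T)+\lambda f(I,T').
\]

A stateless topologically stable algorithm is a continuous function $\A\colon\reals^{dn}\to\Sol$.\footnote{It is equivalent to require that $\A$ maps continuous motions to continuous paths. Indeed, in a convex set of inputs, every convergent sequence and its limit lie in order on one continuous motion.} Since every input occurs in some motion, the \emph{topological stability ratio} for stateless algorithms is
\[
 \TS=\inf_{\A}\ \sup_{I:\ \OPT(I)>0}\ \frac{f(I,\A(I))}{\OPT(I)}.
\]
Any two points are joined by a path in an EMST, so their distance is at most $\OPT(I)$. Hence an algorithm that always returns the same tree shows that $\TS\le n-1$, as observed in~\cite{msvw}.

For each spanning tree $T$ we fix a coloring $c_T\colon\{1,\dots,n\}\to\{0,1\}$ that gives adjacent labels different colors. The only outside result that we use is Brouwer's fixed-point theorem~\cite{brouwer}: \emph{every continuous map from a closed bounded box in $\reals^n$ to itself has a fixed point.}

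\section{Topological stability of stateless algorithms for EMSTs}\label{sec:stateless}

\begin{theorem}\label{thm:main}
For every flip graph, every $d\ge1$, and every $n\ge2$, stateless algorithms for the kinetic EMST problem have $\TS\ge(n-1)/12$.
\end{theorem}

The idea is to let an adversary answer each solution with an input on which that solution is long. If the answer depends continuously on the solution, then some input is the answer to the algorithm's own output for it.

\paragraph{Constructing the inputs.}
Let $m=\lfloor n/2\rfloor$, and split the labels into $P_1=\{1,\dots,m\}$ and $P_2=\{m+1,\dots,n\}$. We consider the box of collinear inputs
\[
 Q=[0,1]^{m}\times[2,3]^{n-m}.
\]
Every $I\in Q$ has $1\le\OPT(I)\le3$. For a tree $T$, let $I_T\in Q$ be the input with $p_i=c_T(i)$ for $i\in P_1$ and $p_i=2+c_T(i)$ for $i\in P_2$. Either half of this input is enough to make $T$ long.

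\begin{lemma}\label{lem:half}
If $I\in Q$ agrees with $I_T$ on $P_1$ or on $P_2$, then $f(I,T)\ge m$.
\end{lemma}
\begin{proof}
Suppose that $I$ agrees with $I_T$ on $P_j$, and root $T$ in the other half. Each label in $P_j$ has an edge to its parent, and these $|P_j|\ge m$ edges are distinct. If the parent is in $P_j$, then it has the other color and the edge has length $1$. Otherwise the edge spans the gap between $1$ and $2$.
\end{proof}

\paragraph{Mapping from the flip graph.}
We now extend the assignment $T\mapsto I_T$ over the edges of the flip graph.

\begin{lemma}\label{lem:adversary}
There is a continuous map $\B\colon\Sol\to Q$ with $f(\B(S),S)\ge m/2$ for all $S\in\Sol$.
\end{lemma}
\begin{proof}
For a vertex $T$, let $\B(T)=I_T$; the bound holds by Lemma~\ref{lem:half}. Give each edge of the flip graph a direction, say from $T$ to $T'$, and let $S=(1-\lambda)T+\lambda T'$ run along it. We let $\B(S)$ pass from $I_T$ to $I_{T'}$ in two linear motions: only $P_1$ moves while $\lambda\le\frac12$, and only $P_2$ moves while $\lambda\ge\frac12$. This defines a continuous map into $Q$.

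If $\lambda\le\frac12$, then $\B(S)$ still agrees with $I_T$ on $P_2$, so $f(\B(S),S)\ge(1-\lambda)m$ by Lemma~\ref{lem:half}. If $\lambda\ge\frac12$, then $\B(S)$ already agrees with $I_{T'}$ on $P_1$, so $f(\B(S),S)\ge\lambda m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\A$ be continuous. By Brouwer's theorem, the map $\B\circ\A\colon Q\to Q$ has a fixed point $I$. For $S=\A(I)$ we have $I=\B(S)$, and therefore
\[
 \frac{f(I,\A(I))}{\OPT(I)}=\frac{f(\B(S),S)}{\OPT(I)}\ge\frac{m/2}{3}\ge\frac{n-1}{12}.\qedhere
\]
\end{proof}

The proof evaluates $\A$ only on $Q$. As in the construction of~\cite{msvw}, points of the same half may pass through each other. A second dimension lets us avoid this too.

\begin{corollary}\label{cor:distinct}
Let $d\ge2$, and let $\A$ be defined and continuous only on the inputs in $[0,3]\times[0,1]$ whose points have pairwise distances at least $1/n$. Then $\A$ has approximation ratio at least $(n-1)/56$.
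\end{corollary}
\begin{proof}
For $I\in Q$, let $\hat I$ be the input that places point $i$ at $(p_i,i/n)$; it lies in the domain of $\A$. Take a fixed point $I$ of the map $I\mapsto\B(\A(\hat I))$, and let $S=\A(\hat I)$. No distance in $\hat I$ is shorter than in $I=\B(S)$, so $f(\hat I,S)\ge m/2$.

In $\B(S)$, the resting half occupies at most two positions. The moving half occupies at most four, one for each pair of colors $(c_T(i),c_{T'}(i))$. Hence $\hat I$ lies on at most six vertical lines. Connecting the points on each line in order costs at most $6$ in total, and joining consecutive lines by one edge each costs at most $3+5$. Thus $\OPT(\hat I)\le14$, and the ratio at $\hat I$ is at least $m/28\ge(n-1)/56$.
\end{proof}

\section{Topological stability for unrestricted inputs}\label{sec:unrestricted}

We return to algorithms that are continuous on all of $\reals^{dn}$, and give upper and lower bounds that match. The lower bound is by itself a complete proof of the result of~\cite{msvw}.

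\begin{lemma}\label{lem:upper}
For $n\ge3$ and for edge flips, slides, or rotations, $\TS\le n-\frac32$.
\end{lemma}
\begin{proof}
Let $T$ be the star with center $1$, and let $T'$ arise by replacing its edge $\{1,3\}$ by $\{2,3\}$. This is a slide, and hence also a rotation and a flip. Consider the algorithm that always returns $S=\frac12T+\frac12T'$. Then $2f(I,S)$ is the perimeter of the triangle $p_1p_2p_3$, plus $\|p_1-p_2\|$, plus $2\sum_{i\ge4}\|p_1-p_i\|$. The perimeter is at most $2\OPT(I)$, because each edge of an EMST lies on at most two of the three EMST paths between $p_1$, $p_2$, and $p_3$. Every distance is at most $\OPT(I)$, so $2f(I,S)\le(2+1+2(n-3))\OPT(I)=(2n-3)\OPT(I)$.
\end{proof}

\begin{lemma}\label{lem:lower}
For every flip graph, $\TS\ge(n-1)/2$. For edge flips, slides, or rotations, $\TS\ge n-\frac32$.
\end{lemma}
\begin{proof}
Let $\mathbf 0$ be the input with all points at the origin. Write $\A(\mathbf 0)=(1-\lambda)T+\lambda T'$ with $\lambda\le\frac12$, taking $T'=T$ if $\A(\mathbf 0)$ is a vertex. Let $J$ be the input with $p_i=c_T(i)$, so that $\OPT(J)=1$ and $f(J,T)=n-1$. All lengths scale linearly and $\A$ is continuous, so as $\varepsilon\downarrow0$,
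\[
 \frac{f(\varepsilon J,\A(\varepsilon J))}{\OPT(\varepsilon J)}=f(J,\A(\varepsilon J))\longrightarrow f(J,\A(\mathbf 0))=(1-\lambda)(n-1)+\lambda f(J,T').
\]
The limit is at least $(n-1)/2$. If $T'$ shares all but at most one edge with $T$, then $f(J,T')\ge n-2$, and the limit is at least $n-1-\lambda\ge n-\frac32$.
\end{proof}

\begin{theorem}\label{thm:exact}
For $n\ge3$ and $d\ge1$, if $\Sol$ is defined by edge flips, slides, or rotations, then stateless algorithms for the kinetic EMST problem have $\TS=n-\frac32$.
\end{theorem}
\begin{proof}
Combine Lemmas~\ref{lem:upper} and~\ref{lem:lower}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We gave two short proofs that a stateless topologically stable algorithm loses a factor $\Theta(n)$, and so does no better asymptotically than a fixed tree. The proofs expose different obstacles. Lemma~\ref{lem:lower} relies on the input $\mathbf 0$. Theorem~\ref{thm:main} avoids that input, and relies on the fact that a solution mixes at most two trees. Some limit on mixing is then necessary. Suppose that all convex combinations of trees were allowed, and give each tree $T$ a weight proportional to $\max\{0,(1+\varepsilon)\OPT(I)-f(I,T)\}$. This is a continuous $(1+\varepsilon)$-approximation on all inputs with $\OPT(I)>0$.

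Two questions remain. What is the best leading constant when the points are not allowed to coincide? And how does the ratio on such inputs decrease if a solution may mix up to $k$ trees?

\end{document}
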